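\documentclass[a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\Ent}{Ent}
\DeclareMathOperator{\Dom}{Dom}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\re}{Re}
\newcommand{\norm}[1]{\lVert #1\rVert}
\newcommand{\inner}[1]{\langle #1\rangle}
\newcommand{\dd}{\mathrm d}

\title[Logarithmic Sobolev inequalities by completing a square]{Sharp logarithmic Sobolev inequalities on crossed products by completing a square}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Yao's sharp logarithmic Sobolev inequality for crossed products of a finite von Neumann algebra by $\mathbb Z$, by $\mathbb Z_2$, or by $\mathbb Z_n$ with $n\ge4$. Completing a square in the resolvent formula for the entropy extends the cubic majorant of Frank and Ivanisvili to Fourier series with operator coefficients. The remaining scalar inequality follows from one count of the ways to write $n$ as a sum of three positive integers. The scalar logarithmic Sobolev inequalities on cyclic groups and on the circle are not assumed.
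\end{abstract}
\maketitle

\section{Introduction}\label{Sec: Introduction}

The study of hypercontractive semigroups goes back to Bonami~\cite{Bonami} and Nelson~\cite{Nelson}. Gross~\cite{Gross} showed that the $L_p\to L_q$ contraction properties of a symmetric Markov semigroup $e^{-tA}$ are governed by the logarithmic Sobolev inequality (LSI)
\[
\Ent(f^2)\le C\norm{A^{1/2}f}_2^2 .
\]
If $A$ has spectral gap one, then $C\ge2$. The value $C=2$ corresponds to contractivity from $L_p$ to $L_q$ at the earliest possible time, $t=\frac12\log\frac{q-1}{p-1}$.

For word-length generators, the value $2$ was obtained by Weissler~\cite{Weissler} on the circle and by Beckner, Janson and Jerison~\cite{BJJ} on $\mathbb Z_4$. The groups $\mathbb Z_n$ with $n\ge4$ were settled by Yao~\cite{YaoCyclic} and, independently, by Xie and Zhang~\cite{XZ}. The proof in~\cite{XZ} starts from the cubic majorant of Frank and Ivanisvili~\cite[Lemma~1]{FI}, which on a probability space gives
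\begin{equation}\label{Ineq: FI}
\Ent(f^2)\le\frac23\int(f^3-3f+2),\qquad f\ge0,\quad\norm f_2=1.
\end{equation}

On quantum tori and matrix algebras, Junge, Palazuelos, Parcet and Perrin~\cite{JPPPmatrix,JPPPgroup} proved sharp $L_2\to L_q$ bounds for certain even integers $q$. Yao~\cite{Yao} recently obtained the sharp LSI on these algebras from a theorem on crossed products. Our purpose is to give a simpler proof of that theorem.

Fix a von Neumann algebra $\mathcal N$ with a faithful normal tracial state $\tau_{\mathcal N}$. For a tracial state $\tau$ and a self-adjoint operator $T\ge0$ on the corresponding $L_2$ space, we use the notation
\[
\Ent_\tau(h)=\tau(h\log h)-\tau(h)\log\tau(h),\qquad \mathcal E_T(x)=\norm{T^{1/2}x}_2^2 .
\]
Consider a symmetric completely Markov generator $B$ on $\mathcal N$, and denote by $C_B\ge0$ the least constant such that
\begin{equation}\label{Ineq: Base}
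\Ent_{\tau_{\mathcal N}}(a^2)\le C_B\,\mathcal E_B(a),\qquad a\in\Dom(B^{1/2})_+ .
\end{equation}
The word length is $\ell(k)=|k|$ on $G=\mathbb Z$, and $\ell(k)=\min\{k,n-k\}$, $0\le k<n$, on $G=\mathbb Z_n$. Let $\vartheta$ be a normal trace-preserving automorphism of $\mathcal N$, with $\vartheta^n=\id$ if $G=\mathbb Z_n$. Write $U$ for the unitary implementing $\vartheta$ in $\mathcal M=\mathcal N\rtimes_\vartheta G$ and $\tau$ for the canonical trace, and put
\begin{equation}\label{Eqn: Generator}
\widehat B(U^ka)=U^kBa,\qquad \mathsf N(U^ka)=\ell(k)U^ka,\qquad A=\widehat B+\mathsf N .
\end{equation}

\begin{theorem}[Sharp LSI on crossed products; Yao~\cite{Yao}]\label{Thm: Main}
Let $G$ be $\mathbb Z$, $\mathbb Z_2$, or $\mathbb Z_n$ with $n\ge4$, and let $\mathcal N$, $B$, $\vartheta$ be as above, with $C_B<\infty$. Then
\begin{equation}\label{Ineq: Main}
\Ent_\tau(x^2)\le C_B\,\mathcal E_{\widehat B}(x)+2\,\mathcal E_{\mathsf N}(x),\qquad x\in\Dom(A^{1/2})_+,
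\end{equation}
and the best constant in the LSI for $A$ equals $\max\{C_B,2\}$.
\end{theorem}

In~\cite{Yao} it is also assumed that $\vartheta$ commutes with $B$. This makes $e^{-tA}$ a Markov semigroup, but our proof does not use it. The sharp inequalities for quantum tori, matrix algebras and twisted crossed products by $\mathbb Z^d$ are deduced in~\cite{Yao} by iterating Theorem~\ref{Thm: Main}, and we do not repeat that deduction.

The main step of our proof is a version of~\eqref{Ineq: FI} with operator coefficients. If $x=\sum_kU^ka_k$ is a positive finite sum with $\norm x_2=1$, and $f(\theta)=\sum_k\norm{a_k}_2e^{ik\theta}$ on the dual group $\widehat G$, we show that
\begin{equation}\label{Ineq: Intro majorant}
\Ent_\tau(x^2)-\sum_k\Ent_{\tau_{\mathcal N}}(|a_k|^2)\le\frac23\int_{\widehat G}(f^3-3f+2).
\end{equation}
To do so, we expand
\[
\norm{y(x+r)^{1/2}-x(x+r)^{-1/2}}_2^2\ge0
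\]
for one explicit element $y=y(r)$ and integrate over $r>0$. Two of the four resulting terms are computed exactly, and the other two are bounded by Cauchy--Schwarz. A counting argument then bounds the right-hand side of~\eqref{Ineq: Intro majorant} by $2\mathcal E_{\mathsf N}(x)$.

The proof in~\cite{Yao} differentiates an entropy deficit along $e^{-t\mathsf N}$. It represents $\mathsf N$ by a derivation into a Hilbert bimodule built from a jump measure, applies a chain rule in the joint spectral calculus, and compares two operator logarithms by operator convexity. It also requires a length-weighted cubic estimate, proved separately for odd $n$, even $n$ and $\mathbb Z$, and an approximation by bounded elements in the form norm. None of these steps is needed here.

Several ideas are taken from earlier work. From~\cite[Section~4.1]{Yao} we take the subtraction of the coefficient entropies, the use of resolvents of the normalized moduli $|a_k|/\norm{a_k}_2$, and the Cauchy--Schwarz estimate of an integrated triple product. Completing a square under a resolvent integral is the mechanism of Kosaki's variational formula for relative entropy~\cite{Kosaki}. The scalar inequality in Lemma~\ref{Lem: Cubic} is due to Xie and Zhang~\cite{XZ}, who derive it from third-moment estimates for odd $n$, even $n$ and the circle; see also~\cite{CLL} for a refinement of those estimates. The polynomial identity that ends its proof appears in~\cite{FI}. What we add is the choice of $y$, the resulting inequality~\eqref{Ineq: Intro majorant}, and a single short count that proves Lemma~\ref{Lem: Cubic} for all the groups at once.

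Section~\ref{Sec: Preliminaries} collects notation and elementary facts about entropy. Section~\ref{Sec: Crossed} proves~\eqref{Ineq: Intro majorant} and deduces Theorem~\ref{Thm: Main}. Section~\ref{Sec: Cubic} contains the counting argument.

\section{Preliminaries}\label{Sec: Preliminaries}

\subsection{Entropy and crossed products}

We regard elements of $L_p(\mathcal M)$ as measurable operators~\cite{PX} and write $\inner{x,y}_2=\tau(x^*y)$. With $0\log0=0$, the functional $\Ent_\tau$ maps $L_1(\mathcal M)_+$ to $[0,\infty]$, is homogeneous of degree one, and is lower semicontinuous in the $L_1$ norm; see~\cite[Chapter~5]{OP}.

In the crossed product we have $UaU^*=\vartheta(a)$ and $\tau(U^ka)=\mathbf1_{\{k=0\}}\tau_{\mathcal N}(a)$. Since $\tau$ extends $\tau_{\mathcal N}$, we write $\tau$ and $\Ent$ on both algebras from now on. The space $L_2(\mathcal M)$ is the orthogonal sum of the subspaces $U^kL_2(\mathcal N)$, $k\in G$. For $x\in L_2(\mathcal M)$ we write
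\[
x=\sum_{k\in G}x_k,\qquad x_k=U^ka_k,\qquad c_k=\norm{x_k}_2=\norm{a_k}_2 .
\]
Note that $|x_k|=|a_k|$. An element of $U^kL_1(\mathcal N)$ is said to have \emph{degree} $k$. Degrees add under multiplication and change sign under the adjoint, and $\tau$ vanishes in every nonzero degree. If $x\ge0$ and $x\ne0$, then
\begin{equation}\label{Eqn: Symmetry}
x_{-k}=x_k^*,\qquad c_{-k}=c_k,\qquad x_0\ge0,\qquad c_0>0,
\end{equation}
where the last two facts hold because $x_0$ is the conditional expectation of $x$ onto $\mathcal N$. The dual action $\alpha_\theta(U^ka)=e^{ik\theta}U^ka$ consists of trace-preserving automorphisms.

\subsection{Markov semigroups and quadratic forms}

That $B$ is a symmetric completely Markov generator means that $B\ge0$ is self-adjoint on $L_2(\mathcal N)$ and that each $P_t=e^{-tB}$ acts on $\mathcal N$ as a normal, unital, trace-preserving, completely positive map. The operators in~\eqref{Eqn: Generator} are orthogonal direct sums over $k$. Hence
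\[
\mathcal E_{\widehat B}(x)=\sum_k\mathcal E_B(a_k),\qquad
\mathcal E_{\mathsf N}(x)=\sum_k\ell(k)c_k^2,\qquad
\mathcal E_A=\mathcal E_{\widehat B}+\mathcal E_{\mathsf N},
\]
where each form is $+\infty$ outside its domain. Fourier coefficients need not be positive, so we use the following standard extension of~\eqref{Ineq: Base}; compare~\cite[Section~2.2]{Yao}.

\begin{lemma}\label{Lem: Modulus}
Every $a\in\Dom(B^{1/2})$ satisfies $\Ent(|a|^2)\le C_B\,\mathcal E_B(a)$.
\end{lemma}

\begin{proof}
The matrices $Z_\pm=\left(\begin{smallmatrix}|a^*|&\pm a\\ \pm a^*&|a|\end{smallmatrix}\right)$ are positive. By complete positivity,
\[
0\le\inner{Z_-,(\id\otimes P_t)Z_+}
=\inner{|a|,P_t|a|}_2+\inner{|a^*|,P_t|a^*|}_2-2\inner{a,P_ta}_2 .
\]
The elements $a$, $|a|$, $|a^*|$ have the same $L_2$ norm, and $\mathcal E_B(b)=\lim_{t\downarrow0}t^{-1}\inner{b,b-P_tb}_2$ for every $b\in L_2(\mathcal N)$. Therefore $\mathcal E_B(|a|)+\mathcal E_B(|a^*|)\le2\mathcal E_B(a)$. Now add~\eqref{Ineq: Base} for $|a|$ and for $|a^*|$, and use $\Ent(|a^*|^2)=\Ent(|a|^2)$.
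\end{proof}

\subsection{Resolvent representation of the entropy}

For $h\in L_2(\mathcal M)_+$ with $\norm h_2=1$ and $r>0$, put
\[
\Phi_r(h)=\frac1{1+r}-\tau\bigl(h^2(h+r)^{-1}\bigr).
\]

\begin{lemma}\label{Lem: Resolvent}
Let $h\in L_2(\mathcal M)_+$ with $\norm h_2=1$, and write $R=(h+r)^{-1}$. The negative part of $r\mapsto\Phi_r(h)$ is integrable, and
\begin{equation}\label{Eqn: Entropy integral}
\frac12\Ent(h^2)=\int_0^\infty\Phi_r(h)\,\dd r .
\end{equation}
For every $y\in\mathcal M$,
\begin{equation}\label{Ineq: Square}
\Phi_r(h)\le\frac1{1+r}-2\re\tau(hy)+\tau\bigl((h+r)y^*y\bigr).
\end{equation}
For every $b\in L_2(\mathcal M)_+$,
\begin{equation}\label{Eqn: Beta}
\begin{gathered}
\int_0^\infty\tau(h^5R^4)\,\dd r=\frac13,\qquad
\int_0^\infty r\,\tau(h^4R^4)\,\dd r=\frac16,\\
\int_0^\infty r^2\,\tau(b\,h^2R^4)\,\dd r=\frac13\tau(bh).
\end{gathered}
\end{equation}
\end{lemma}

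\begin{proof}
For $s\ge0$ we have $s^2\log s=\int_0^\infty\bigl(\frac{s^2}{1+r}-\frac{s^2}{s+r}\bigr)\dd r$. The integrand is nonnegative for $s\ge1$ and nonpositive for $s\le1$, and $s^2\log s$ is bounded on $[0,1]$. Tonelli's theorem, applied on these two ranges to the spectral distribution of $h$, proves the first assertion.

Inequality~\eqref{Ineq: Square} is the expansion of $\norm{y(h+r)^{1/2}-h(h+r)^{-1/2}}_2^2\ge0$.

Finally, for $s\ge0$,
\[
\int_0^\infty\frac{s^5\,\dd r}{(s+r)^4}=\frac{s^2}3,\qquad
\int_0^\infty\frac{rs^4\,\dd r}{(s+r)^4}=\frac{s^2}6,\qquad
\int_0^\infty\frac{r^2s^2\,\dd r}{(s+r)^4}=\frac s3 .
\]
Integrate the first two identities against the spectral distribution of $h$, and the third against the finite positive measure $\Omega\mapsto\tau(b\,\mathbf1_\Omega(h))$. This gives~\eqref{Eqn: Beta}.
\end{proof}

\section{Crossed products by cyclic groups}\label{Sec: Crossed}

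\subsection{The cubic majorant with operator coefficients}

The following proposition is~\eqref{Ineq: Intro majorant} written in terms of the numbers $c_k$. The coefficients of $x$ may be unbounded.

\begin{proposition}\label{Prop: Majorant}
Let $x\in L_2(\mathcal M)_+$ have finitely many nonzero Fourier coefficients, and suppose that $\norm x_2=1$. Then
\begin{equation}\label{Ineq: Majorant}
\Ent(x^2)\le\sum_k\Ent(|a_k|^2)+\frac23\Bigl(\sum_{i+j+k=0}c_ic_jc_k-3c_0+2\Bigr).
\end{equation}
\end{proposition}

\begin{proof}
We may assume that every $\Ent(|a_k|^2)$ is finite. All indices below range over the finite set where $c_k\ne0$. By polar decomposition,
\[
x_k=c_kv_kh_k,\qquad h_k=|a_k|/c_k\in L_2(\mathcal N)_+,\qquad \norm{h_k}_2=1,
\]
with partial isometries $v_k\in\mathcal M$. We have $\sum_kc_k^2=1$, and $x_0=c_0h_0$ by~\eqref{Eqn: Symmetry}. For $r>0$, define
\begin{equation}\label{Eqn: Test element}
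R_k=(h_k+r)^{-1},\qquad p_k=h_k^2R_k^2,\qquad w_k=r\,x_kR_k^2,\qquad w=\sum_kw_k .
\end{equation}
These operators are bounded, $p_k$ has degree $0$, and $w_k$ has degree $k$. Apply~\eqref{Ineq: Square} to $x$ with
\[
y=p_0+w .
\]
This gives $\Phi_r(x)\le I_1+I_2+I_3+I_4$, where
\begin{align*}
I_1&=\frac1{1+r}-2\re\tau(xw)+r\norm w_2^2,\\
I_2&=r\,\tau(p_0^2)+2r\re\tau(p_0w)-2\tau(xp_0)+\tau(xp_0^2),\\
I_3&=2\re\tau(xp_0w),\\
I_4&=\tau(xw^*w).
\end{align*}
We integrate each term over $r>0$. The calculations also show that all four integrals converge absolutely.

\smallskip
\noindent\textbf{The term $I_1$.} Different degrees are orthogonal, so
\[
\tau(xw)=\sum_kc_k^2\,r\,\tau(h_k^2R_k^2),\qquad
\norm w_2^2=\sum_kc_k^2\,r^2\,\tau(h_k^2R_k^4).
\]
The identity $(s+r)^3-2r(s+r)^2+r^3=s^3+rs^2-r^2s$ then gives
\[
I_1=\sum_kc_k^2\Bigl[\Phi_r(h_k)+\tau\bigl((h_k^5+rh_k^4-r^2h_k^3)R_k^4\bigr)\Bigr].
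\]
By~\eqref{Eqn: Beta} with $b=h=h_k$, the last trace has integral $\frac13+\frac16-\frac13$. Since $c_k^2\Ent(h_k^2)=\Ent(|a_k|^2)$, formula~\eqref{Eqn: Entropy integral} yields
\begin{equation}\label{Eqn: I1}
\int_0^\infty I_1\,\dd r=\frac12\sum_k\Ent(|a_k|^2)+\frac16 .
\end{equation}

\smallskip
\noindent\textbf{The term $I_2$.} Only the components $x_0=c_0h_0$ and $w_0=c_0rh_0R_0^2$ contribute. Using $2r^2-2(s+r)^2+s^2=-s^2-4rs$, we find
\[
I_2=r\,\tau(h_0^4R_0^4)-c_0\,\tau\bigl((h_0^5+4rh_0^4)R_0^4\bigr).
\]
Hence~\eqref{Eqn: Beta} gives
\begin{equation}\label{Eqn: I2}
\int_0^\infty I_2\,\dd r=\frac16-c_0\Bigl(\frac13+\frac46\Bigr)=\frac16-c_0 .
\end{equation}

\smallskip
\noindent\textbf{The term $I_3$.} Comparing degrees, we have $\tau(xp_0w)=\sum_k\tau(p_0w_kx_k^*)$. Moreover, $w_kx_k^*=c_k^2\,r\,v_kp_kv_k^*$. By Cauchy--Schwarz,
\[
|I_3|\le2r\sum_kc_k^2\norm{p_0}_2\norm{p_k}_2
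\le\sum_kc_k^2\bigl(r\norm{p_0}_2^2+r\norm{p_k}_2^2\bigr).
\]
Each function $r\norm{p_k}_2^2=r\,\tau(h_k^4R_k^4)$ has integral $\frac16$, so
\begin{equation}\label{Ineq: I3}
\int_0^\infty|I_3|\,\dd r\le\frac13 .
\end{equation}

\smallskip
\noindent\textbf{The term $I_4$.} Since $w_j^*w_j=c_j^2r^2h_j^2R_j^4$, the last formula in~\eqref{Eqn: Beta} shows that
\begin{equation}\label{Ineq: Column}
\int_0^\infty\tau(b\,w_j^*w_j)\,\dd r=\frac13c_j^2\,\tau(bh_j)\le\frac13c_j^2\norm b_2,
\qquad b\in L_2(\mathcal M)_+ .
\end{equation}
From $x_k=v_k|x_k|$ and $v_k|x_k|v_k^*=|x_k^*|$ we obtain
\begin{align*}
|\tau(x_kw_i^*w_j)|
&=\bigl|\inner{w_i|x_k|^{1/2},\,w_jv_k|x_k|^{1/2}}_2\bigr|\\
&\le\tau\bigl(|x_k|\,w_i^*w_i\bigr)^{1/2}\,\tau\bigl(|x_k^*|\,w_j^*w_j\bigr)^{1/2}.
\end{align*}
Both $|x_k|$ and $|x_k^*|$ have $L_2$ norm $c_k$. By Cauchy--Schwarz in $r$ and~\eqref{Ineq: Column}, the integral of the right-hand side is at most $\frac13c_ic_jc_k$. The trace on the left vanishes unless $k-i+j=0$, and $c_{-i}=c_i$. Therefore
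\begin{equation}\label{Ineq: I4}
\int_0^\infty|I_4|\,\dd r\le\frac13\sum_{i+j+k=0}c_ic_jc_k .
\end{equation}

\smallskip
By~\eqref{Eqn: Entropy integral}, $\frac12\Ent(x^2)$ is at most the sum of the right-hand sides of \eqref{Eqn: I1}, \eqref{Eqn: I2}, \eqref{Ineq: I3} and~\eqref{Ineq: I4}. This is~\eqref{Ineq: Majorant}.
\end{proof}

\begin{remark}[Choice of $y$]
Equality in~\eqref{Ineq: Square} for $h=x$ holds at $y=x(x+r)^{-1}$. When $\mathcal N=\mathbb C$, every $h_k$ equals $1$ and our choice is $y=(1+rx)/(1+r)^2$, the tangent line to $s\mapsto s/(s+r)$ at $s=1$, evaluated at $x$. The discarded square then integrates to the remainder in the Frank--Ivanisvili majorant:
\[
\frac{s^3}3+\frac{s^2}2-s+\frac16-s^2\log s=\int_0^\infty\frac{r^2(s-1)^4}{(1+r)^4(s+r)}\,\dd r .
\]
Definition~\eqref{Eqn: Test element} replaces the point of tangency $1$ by $h_k$ in degree $k$.
\end{remark}

\subsection{The sharp LSI}

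It remains to compare the cubic expression in~\eqref{Ineq: Majorant} with the word-length energy. The next lemma is proved in Section~\ref{Sec: Cubic}.

\begin{lemma}\label{Lem: Cubic}
Let $G$ be as in Theorem~\ref{Thm: Main}. Let $(c_k)_{k\in G}$ be a finitely supported family of nonnegative numbers with $c_{-k}=c_k$ and $\sum_kc_k^2=1$. Then
\begin{equation}\label{Ineq: Cubic}
\sum_{i+j+k=0}c_ic_jc_k-3c_0+2\le3\sum_k\ell(k)c_k^2 .
\end{equation}
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{Thm: Main}]
Proposition~\ref{Prop: Majorant}, Lemma~\ref{Lem: Cubic} and homogeneity give
\begin{equation}\label{Ineq: Coefficient}
\Ent(x^2)\le\sum_k\Ent(|a_k|^2)+2\,\mathcal E_{\mathsf N}(x)
\end{equation}
for every $x\in L_2(\mathcal M)_+$ with finite Fourier support. For finite $G$ this covers all of $L_2(\mathcal M)_+$. For $G=\mathbb Z$ and $x\in L_2(\mathcal M)_+$, consider
\[
x^{(m)}=\sum_{|k|<m}\Bigl(1-\frac{|k|}m\Bigr)x_k .
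\]
This element is positive, being the average of $\alpha_\theta(x)$ against the Fej\'er kernel. Replacing $x$ by $x^{(m)}$ multiplies each of the nonnegative terms on the right of~\eqref{Ineq: Coefficient} by a number in $[0,1]$. Since $x^{(m)}\to x$ in $L_2$, the squares converge in $L_1$, and lower semicontinuity gives~\eqref{Ineq: Coefficient} for $x$.

If $x\in\Dom(A^{1/2})_+$, Lemma~\ref{Lem: Modulus} bounds the sum in~\eqref{Ineq: Coefficient} by $C_B\sum_k\mathcal E_B(a_k)=C_B\mathcal E_{\widehat B}(x)$. This proves~\eqref{Ineq: Main}, and hence the LSI for $A$ with constant $\max\{C_B,2\}$.

Conversely, suppose that $A$ satisfies the LSI with constant $C$. Testing on $\Dom(B^{1/2})_+\subset L_2(\mathcal N)$ gives $C\ge C_B$. The element $g=U+U^*$ is nonzero and self-adjoint, with $\tau(g)=0$ and $Ag=g$. For small $\varepsilon>0$ the element $1+\varepsilon g$ is positive, and Taylor expansion gives
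\[
\Ent\bigl((1+\varepsilon g)^2\bigr)=2\varepsilon^2\norm g_2^2+O(\varepsilon^3),\qquad
\mathcal E_A(1+\varepsilon g)=\varepsilon^2\norm g_2^2 .
\]
Thus $C\ge2$.
\end{proof}

\section{The cubic estimate for the word length}\label{Sec: Cubic}

\begin{proof}[Proof of Lemma~\ref{Lem: Cubic}]
If $G=\mathbb Z$, reducing the finite support modulo a sufficiently large $n$ changes neither side of~\eqref{Ineq: Cubic}. So let $G=\mathbb Z_n$, with $n=2$ or $n\ge4$, and represent its nonzero elements by $1,\dots,n-1$.

Let $T$ be the sum of $c_ic_jc_k$ over the triples of nonzero elements with $i+j+k=0$ in $G$. The integer sum of such a triple is $n$ or $2n$, and the symmetry $k\mapsto n-k$ exchanges the two cases. Hence
\[
T=2\sum_{(i,j,k)\in\Delta}c_ic_jc_k,\qquad
\Delta=\{(i,j,k)\in\mathbb Z^3:\ i,j,k\ge1,\ i+j+k=n\}.
\]
Let $\Gamma$ be the set of triples in $\Delta$ with $i,j\le k$, from which we delete the single triple $(m,1,m)$ if $n=2m+1$. This set has three properties.
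\begin{enumerate}
\item Every triple in $\Delta$ has a cyclic rotation in $\Gamma$. Indeed, we can rotate a largest entry into the last place. The deleted triple rotates further to $(1,m,m)$, which belongs to $\Gamma$ because $m\ge2$. This is the only use of $n\ne3$.
\item A triple in $\Gamma$ is determined by $(i,j)$, and $i,j<n/2$, since $2i\le i+k<n$ and $2j\le j+k<n$.
\item At most $\ell(k)-1$ triples in $\Gamma$ have last entry $k$. Such a triple is determined by $j$. If $k\ge n/2$, then $1\le j\le n-k-1$. If $k<n/2$, then $2\le j\le k$, because $j=1$ would force $n-1=i+k\le2k\le n-1$ and give the deleted triple.
\end{enumerate}
Property (1), the inequality $2c_ic_jc_k\le c_k^2+c_i^2c_j^2$, and properties (3) and (2) give
\[
T\le6\sum_{\Gamma}c_ic_jc_k
\le3\sum_{\Gamma}\bigl(c_k^2+c_i^2c_j^2\bigr)
\le3\sum_{k\ne0}(\ell(k)-1)c_k^2+3\Bigl(\sum_{1\le i<n/2}c_i^2\Bigr)^2 .
\]
We have $\sum_{k\ne0}c_k^2=1-c_0^2$, and by symmetry $\sum_{1\le i<n/2}c_i^2\le\frac12(1-c_0^2)$. The zero-sum triples having a zero entry contribute $c_0^3+3c_0(1-c_0^2)$ to the sum in~\eqref{Ineq: Cubic}. Consequently,
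\begin{align*}
\sum_{i+j+k=0}c_ic_jc_k-3c_0+2
&=T+2-2c_0^3\\
&\le3\sum_k\ell(k)c_k^2-3(1-c_0^2)+\frac34(1-c_0^2)^2+2-2c_0^3\\
&=3\sum_k\ell(k)c_k^2-\frac14(1-c_0)^3(1+3c_0).
\end{align*}
Since $0\le c_0\le1$, inequality~\eqref{Ineq: Cubic} follows.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BJJ}
W.~Beckner, S.~Janson and D.~Jerison, \emph{Convolution inequalities on the circle}, Conference on harmonic analysis in honor of Antoni Zygmund, Wadsworth, Belmont, CA, 1983, 32--43.

\bibitem{Bonami}
A.~Bonami, \emph{\'Etude des coefficients de Fourier des fonctions de $L^p(G)$}, Ann. Inst. Fourier (Grenoble) \textbf{20} (1970), 335--402.

\bibitem{CLL}
L.~Chen, N.~Lam and G.~Lu, \emph{Sharp uniform stability of the logarithmic Sobolev inequality on finite cycles and stability of the cubic Sobolev inequality}, arXiv:2610.05347, 2026.

\bibitem{FI}
R.~L. Frank and P.~Ivanisvili, \emph{The sharp log Sobolev inequality on finite cycles}, Adv. Math. \textbf{502} (2026), 111159; arXiv:2605.29035.

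\bibitem{Gross}
L.~Gross, \emph{Logarithmic Sobolev inequalities}, Amer. J. Math. \textbf{97} (1975), 1061--1083.

\bibitem{JPPPmatrix}
M.~Junge, C.~Palazuelos, J.~Parcet and M.~Perrin, \emph{Hypercontractivity in finite-dimensional matrix algebras}, J. Math. Phys. \textbf{56} (2015), 023505.

\bibitem{JPPPgroup}
M.~Junge, C.~Palazuelos, J.~Parcet and M.~Perrin, \emph{Hypercontractivity in group von Neumann algebras}, Mem. Amer. Math. Soc. \textbf{249} (2017), no.~1183.

\bibitem{Kosaki}
H.~Kosaki, \emph{Relative entropy of states: a variational expression}, J. Operator Theory \textbf{16} (1986), 335--348.

\bibitem{Nelson}
E.~Nelson, \emph{The free Markoff field}, J. Funct. Anal. \textbf{12} (1973), 211--227.

\bibitem{OP}
M.~Ohya and D.~Petz, \emph{Quantum entropy and its use}, Springer, Berlin, 1993.

\bibitem{PX}
G.~Pisier and Q.~Xu, \emph{Non-commutative $L^p$-spaces}, Handbook of the geometry of Banach spaces, Vol.~2, North-Holland, Amsterdam, 2003, 1459--1517.

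\bibitem{Weissler}
F.~B. Weissler, \emph{Logarithmic Sobolev inequalities and hypercontractive estimates on the circle}, J. Funct. Anal. \textbf{37} (1980), 218--234.

\bibitem{XZ}
X.~Xie and H.~Zhang, \emph{Sharp log-Sobolev inequalities and quartic stability on finite cyclic groups}, arXiv:2606.02847, 2026.

\bibitem{YaoCyclic}
G.~Yao, \emph{A complete solution of optimal hypercontractivity and log-Sobolev inequalities on cyclic groups $\mathbb Z_n$ for $n\ge4$}, arXiv:2605.30867, 2026.

\bibitem{Yao}
G.~Yao, \emph{Sharp quantum logarithmic Sobolev inequalities via semigroup interpolation}, arXiv:2610.25180, 2026. Our references and comparisons are to the text with this title. The same record is also listed as \emph{Sharp quantum logarithmic Sobolev inequalities via group gradings}; we have not seen a text with that title.

\end{thebibliography}

\end{document}
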